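# Limiting Betti numbers of powers of ideals and a conjecture of Herzog and Welker

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $I$ be an ideal of a polynomial ring generated by forms of one degree. As $r$ grows, $\beta_i(I^r)/\beta_0(I^r)$ tends to a limit $\bar\beta_i(I)$. Herzog and Welker conjectured that $\bar\beta_i(I)\ge\binom pi$, where $p$ is the last index with $\bar\beta_p(I)\neq0$. We disprove this over every field, already for square-free monomial ideals. Our examples miss the bound by an exponential factor for all $i$ between $\varepsilon p$ and $(1-\varepsilon)p$. For arbitrary forms we find the true order of the lower bound: one always has $\bar\beta_i\ge 2i+1$ for $i\le p-2$, and for every $p\geq5$ some ideal with four generators has $\bar\beta_i\le16i+7$ for all $i$. We also prove the conjecture for monomial ideals whose powers are Scarf.

## 1. Introduction

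The minimal free resolutions of the powers of an ideal are rarely known, but their sizes behave regularly. Kodiyalam [Ko] showed that $\beta_i(I^r)$ agrees with a polynomial in $r$ for large $r$. The proportions of the resolution of a high power are therefore recorded by the numbers
$$\bar\beta_i(I)=\lim_{r\to\infty}\frac{\beta_i(I^r)}{\beta_0(I^r)},\qquad p(I)=\max\{i:\bar\beta_i(I)\ne0\}.$$

Herzog and Welker [HW] studied these limits. They proved the inequality
$$\bar\beta_i(I)\ge\binom{p(I)}{i}\qquad\text{for all } 0\le i\le p(I)\tag{1.1}$$
in special cases and conjectured it in general. In their notation it reads $k_{i+1}/k_1\ge\binom{K(I)-1}{i}$. The setting of interest is that of ideals whose fiber ring is a domain, such as those generated in one degree. Without a hypothesis of this kind (1.1) fails for simple reasons (Remark 3.7). All our main examples are generated in one degree.

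There is good evidence for (1.1). It holds when $p(I)$ is replaced by $\ell-1$, where $\ell$ is the analytic spread (Corollary 3.3). For monomial ideals it resembles the theorem of Brun and Römer [BR] that a multigraded module of projective dimension $p$ satisfies $\beta_i\ge\binom pi$. It also holds for the extremal ideals whose Betti numbers were computed by El Khoury, Faridi, Şega and Spiroff [EFSS]. Later work has examined how Kodiyalam's polynomials depend on the field [BMSW] and how the last Betti numbers of powers behave [WLW]. To our knowledge, the following questions have remained open.

> *Does (1.1) hold for ideals generated in one degree? Does it hold at least for square-free monomial ideals generated in one degree? If not, what is the correct lower bound?*

The first two questions have negative answers. In Theorem 6.1 we construct square-free monomial ideals $I_s$ with $p(I_s)=12s$ and
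$$\sum_i\bar\beta_i(I_s)\le\Big(2\,(7/8)^s+4/8^s\Big)\,2^{p(I_s)} .$$
Thus (1.1) fails for $I_s$ when $s\geq 6$. Along the way we find toric ideals whose total Betti number is exponentially smaller than $2^{\operatorname{pd}}$ (Proposition 5.3), so the theorem of Brun and Römer does not extend to toric ideals.

For arbitrary forms the correct lower bound is linear in $i$. Corollary 3.3 and Theorem 7.2 give
$$2i+1\ \le\ \min_{p(I)=p}\bar\beta_i(I)\ \le\ 16i+7\qquad\text{for } p\ge5,\quad 1\le i\le p-2,$$
where $I$ ranges over ideals generated in one degree. When $p\ge 32$, a single ideal violates all of (1.1) except the cases $i=0,\,p-1,\,p$, which always hold. On the positive side, Theorem 3.5 proves (1.1) for monomial ideals with Scarf powers.

The count of translates of Scarf faces in Theorem 3.5 comes from [EFSS]. An extremal ideal [Lr] has one variable for each nonempty subset of its generators, and each variable contributes one linear inequality to the test for divisibility. The generators of a power that divide a given monomial are then the lattice points of a polyhedron, and one counts translates of such configurations. In [EFSS], and for symbolic powers and integral closures in [CDF+], all subsets are used at once to obtain upper bounds. The ideals of Theorem 4.1, like all square-free monomial ideals, can be described by a selection of the subsets.

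We borrow three further ideas: the lattice modules of Bayer and Sturmfels [BS], the Rees-like algebras of McCullough and Peeva [MP], and the three-generated ideals of Bruns [Br].

## 2. Basic Definitions

Throughout, $\mathsf k$ is an arbitrary field. Polynomial rings are graded by positive integer weights on the variables.

### 2.1. Betti numbers

Let $M$ be a finitely generated graded module over $S=\mathsf k[x_1,\dots,x_n]$. Its Betti numbers are the dimensions of Koszul homology, $\beta_i(M)=\dim_{\mathsf k}H_i(\mathbf x;M)$. We set
$$P^S_M(z)=\sum_i\beta_i(M)z^i\qquad\text{and}\qquad \bar P_I(z)=\sum_i\bar\beta_i(I)z^i .$$
The polynomial $P^S_M$ is unchanged by field extension. It is multiplicative on tensor products of modules in disjoint sets of variables.

**Remark 2.1 (Removing weights).** Replace each variable of weight $w$ by a product of $w$ new variables of degree one. The new polynomial ring is free over the old one, so the Betti numbers of an ideal and of its powers do not change. Degrees and square-freeness are also preserved. We may therefore use weights when constructing examples.

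We will use two classical theorems. We write $I_r(\varphi)$ for the ideal of $r\times r$ minors of $\varphi$.

**Theorem 2.2 (Acyclicity criterion [BE]).** *Let $0\to F_p\xrightarrow{\varphi_p}\cdots\xrightarrow{\varphi_1}F_0$ be a complex of finite free $S$-modules. Put $r_i=\operatorname{rank}\varphi_i$ and $r_{p+1}=0$. Suppose $\operatorname{rank}F_i=r_i+r_{i+1}$ and $\operatorname{ht}I_{r_i}(\varphi_i)\ge i$ for $1\le i\le p$. Then the complex is a free resolution.*

**Theorem 2.3 (Syzygy theorem [EG]).** *In a minimal graded free resolution of length $p$ over $S$, the $i$-th differential has rank at least $i$ for $1\le i<p$.*

### 2.2. Lattice ideals and Scarf complexes

A **lattice** will mean a subgroup $L\subseteq\mathbb Z^n$ orthogonal to the vector of weights. For $\mathbf b\in\mathbb Z^n$, the set
$$V_{\mathbf b}=\{\mathbf u\in L:\mathbf u\le\mathbf b\}$$
consists of the lattice points of a polytope with one inequality for each variable. In particular it is finite.

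The **lattice ideal** $I_L$ is generated by the binomials $\mathbf x^{\mathbf u}-\mathbf x^{\mathbf v}$ with $\mathbf u,\mathbf v\in\mathbb N^n$ and $\mathbf u-\mathbf v\in L$. It is **toric** if $\mathbb Z^n/L$ is torsion-free. The **lattice module** $M_L$ is the $S$-module generated by the Laurent monomials $\mathbf x^{\mathbf u}$ with $\mathbf u\in L$.

The ring $S/I_L$ is graded by $\mathbb Z^n/L$. Both $(S/I_L)_{[\mathbf b]}$ and $(M_L)_{\mathbf b}$ are one-dimensional if $V_{\mathbf b}\ne\emptyset$, and zero otherwise. Identifying their monomial bases identifies the corresponding strands of the Koszul complexes. Hence, as in [BS],
$$H_i(\mathbf x;S/I_L)_{[\mathbf b]}\cong H_i(\mathbf x;M_L)_{\mathbf b}.\tag{2.1}$$

The **Scarf complex** [BPS] of a monomial ideal consists of the sets of minimal generators whose least common multiple, called the label, is shared by no other set. It is a simplicial complex, and each face contains every minimal generator that divides its label. The label of a face with $i+1$ vertices is a multidegree in which $\beta_i\neq0$. The ideal is **Scarf** if its faces account for all its Betti numbers.

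## 3. The limiting Betti numbers

In this section we express the numbers $\bar\beta_i(I)$ as the Betti numbers of a single ring, and we derive the lower bounds that do hold. Let $I=(g_1,\dots,g_q)\subseteq S$ be a non-principal ideal generated by nonzero forms of one degree.

**Definition 3.1 (The generic fiber).** Inside the fraction field of $S$, set
$$K_I=\mathsf k(g_2/g_1,\dots,g_q/g_1)\qquad\text{and}\qquad A_I=K_I[x_1,\dots,x_n].$$
The ring $A_I$ is a graded domain with degree zero part $K_I$. We regard it as a quotient of the polynomial ring $K_I\otimes_{\mathsf k}S$.

The next proof follows the Rees algebra argument of [Ko, HW].

**Proposition 3.2 (Limits as Betti numbers).** *The polynomial $\bar P_I$ is the Betti polynomial of $A_I$ over $K_I\otimes_{\mathsf k} S$. In particular, $p(I)=\operatorname{pd}A_I$.*

*Proof.* Let $\mathcal R=S[Iy]$ be the Rees algebra and let $F=\mathsf k[g_1y,\dots,g_qy]$. Grade both by the power of $y$. Since the $g_j$ have the same degree, the map $F\to\mathcal R/(\mathbf x)\mathcal R$ is an isomorphism. Thus $H_i(\mathbf x;\mathcal R)$ is a finitely generated graded module over the standard graded domain $F$. Its component of degree $r$ has dimension $\beta_i(I^r)$, and $\dim F_r=\beta_0(I^r)$. It follows that
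$$\bar\beta_i(I)=\operatorname{rank}_FH_i(\mathbf x;\mathcal R).$$

Invert the nonzero homogeneous elements of $F$, and put $\eta=g_1y$. Then $F$ becomes $K_I[\eta^{\pm1}]$ and $\mathcal R$ becomes $A_I[\eta^{\pm1}]$. Koszul homology commutes with localization, so the rank equals $\dim_{K_I}H_i(\mathbf x;A_I)$. ∎

**Corollary 3.3 (Bounds that always hold).** *Let $p=p(I)$, and let $\ell=1+\operatorname{trdeg}_{\mathsf k}K_I$ be the analytic spread of $I$.*

1. *$\bar\beta_i(I)\ge\binom{\ell-1}{i}$ for all $i$. In particular, (1.1) holds if $A_I$ is Cohen–Macaulay.*
2. *$\bar\beta_i(I)\ge2i+1$ for $0\le i\le p-2$. Moreover, $\bar\beta_{p-1}(I)\ge p$ and $\bar\beta_p(I)\ge1$.*

*Proof.* The ring $A_I$ has dimension $n-\ell+1$, so it is defined by a prime ideal of height $\ell-1$. Localizing its resolution at this prime gives a free resolution of the residue field of a regular local ring of dimension $\ell-1$. This proves (1).

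For (2), each Betti number is the sum of the ranks of the adjacent differentials. Now apply Theorem 2.3. ∎

Suppose next that $g_j=\mathbf x^{\mathbf a_j}$ for all $j$. Let $L(I)$ be the lattice spanned by the differences $\mathbf a_j-\mathbf a_1$.

**Proposition 3.4 (The monomial case).** *With $L=L(I)$, we have $\bar P_I=P^S_{S/I_L}$. More precisely,*
$$\bar\beta_i(I)=\sum_{[\mathbf b]\in\mathbb Z^n/L}\dim_{\mathsf k}H_i(\mathbf x;M_L)_{\mathbf b}.\tag{3.1}$$

*Proof.* Here $K_I$ is the fraction field of the group ring $\mathsf k[L]$, and $A_I=K_I\otimes_{\mathsf k[L]}M_L$. By Proposition 3.2, $\bar\beta_i(I)$ is the rank of $H_i(\mathbf x;M_L)$ over $\mathsf k[L]$.

For $\mathbf u\in L$, multiplication by $\mathbf x^{\mathbf u}$ maps the component of degree $\mathbf b$ isomorphically onto that of degree $\mathbf b+\mathbf u$. So the module is free, and its rank is the right side of (3.1). The first assertion follows from (2.1). ∎

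Scarf faces of extremal ideals are stable under translation [EFSS, Proposition 4.3]. Counting faces up to translation gives the following general result.

**Theorem 3.5 (Scarf powers satisfy the conjecture).** *Let $I$ be a monomial ideal generated in one degree. If $I^r$ is Scarf for infinitely many $r$, then (1.1) holds.*

*Proof.* Put $L=L(I)$ and $p=p(I)$. Choose $\mathbf b$ with $H_p(\mathbf x;M_L)_{\mathbf b}\ne0$. Write each element of the finite set $V_{\mathbf b}$ as $\sum c_j\mathbf a_j$ with $c_j\in\mathbb Z$ and $\sum c_j=0$. Let $N$ bound all the $|c_j|$ that occur. Choose $r\ge Nq$ such that $I^r$ is Scarf, and set
$$\mathbf v=N(\mathbf a_1+\dots+\mathbf a_q)+(r-Nq)\mathbf a_1 .$$

All minimal generators of $I^r$ have exponents in $\mathbf v+L$, and every point of $\mathbf v+V_{\mathbf b}$ is such an exponent. Hence $I^r$ and $\mathbf x^{\mathbf v}M_L$ agree in all multidegrees $\le\mathbf v+\mathbf b$. They therefore have the same Koszul homology in these multidegrees. In particular, $\mathbf v+\mathbf b$ is the label of a Scarf face $\sigma$ with $p+1$ vertices.

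Let $\rho\subseteq\sigma$ have $i+1$ vertices and label $\mathbf v+\mathbf b_\rho$. Then $H_i(\mathbf x;M_L)_{\mathbf b_\rho}\ne0$ and $\rho=\mathbf v+V_{\mathbf b_\rho}$. Consequently, if $\mathbf b_\rho-\mathbf b_{\rho'}=\mathbf u\in L$, then $\rho=\rho'+\mathbf u$. If $\rho$ and $\rho'$ both contain the lexicographically first vertex of $\sigma$, this forces $\mathbf u=0$.

There are $\binom pi$ subsets $\rho$ containing that vertex, and they contribute to distinct summands of (3.1). ∎

**Example 3.6.** The powers of the extremal ideal $\mathcal E_4$, whose definition is recalled in the next section, are Scarf [EFSS, Theorem 6.10]. The formulas of [EFSS, Theorem 8.4] give the limiting Betti numbers $1,9,20,17,6,1$. The bounds in (1.1) are $1,5,10,10,5,1$.

**Remark 3.7 (Mixed degrees).** Let $J=(x^2,y^2,xyw)\subseteq S=\mathsf k[x,y,w]$. The module $J^r/(x^2,y^2)^r$ is a direct sum of $r$ copies of $S/(x,y)$, generated in $w$-degree one. The $w$-grading prevents cancellation in the long exact sequence of Tor, so $J^r$ has Betti numbers $2r+1,\,3r,\,r$. Thus (1.1) fails, but only because the nilpotent element $xyw$ of the fiber ring enlarges $\beta_0$.

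## 4. Square-free ideals with a prescribed lattice

The goal of this section is to transfer the Betti numbers of a lattice ideal to the powers of a square-free monomial ideal.

Let $\Omega$ be a set with $q$ elements. The **extremal ideal** $\mathcal E_q$ of [Lr] lives in a ring with one variable $x_A$ for each nonempty $A\subseteq\Omega$. It is generated by the monomials
$$\epsilon_\omega=\prod_{A\ni\omega}x_A\qquad(\omega\in\Omega).$$
The exponent of $x_A$ in $\prod_\omega\epsilon_\omega^{u_\omega}$ is $\sum_{\omega\in A}u_\omega$. So, within a fixed power, $x_A$ bounds this sum from above, and $x_{\Omega\smallsetminus A}$ bounds it from below [EFSS, Lemma 4.1].

A linear form with coefficients in $\{-1,0,1\}$ is a difference of two such sums. The construction below can be described as keeping one subset and one complement for each coordinate of the desired lattice, and setting all other variables equal to $1$.

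**Theorem 4.1 (Realizing a lattice).** *Let $L\subseteq\mathbb Z^n$ be a lattice spanned by a set $\mathcal B$ of nonzero vectors with entries in $\{-1,0,1\}$. Let $W$ be the sum of the weights of $x_1,\dots,x_n$. There is a square-free monomial ideal $I$, with $n+|\mathcal B|+1$ generators of degree $W$ in $2W$ variables of degree one, such that*
$$\bar P_I(z)=(1+z)^n\,P^S_{S/I_L}(z).$$

*Proof.* Take $\Omega=\{0,1,\dots,n\}\sqcup\mathcal B$. For $1\le j\le n$, put
$$A_j=\{j\}\cup\{\mathbf v\in\mathcal B:v_j=1\},\qquad A'_j=\Omega\smallsetminus\big(\{j\}\cup\{\mathbf v\in\mathcal B:v_j=-1\}\big).$$
Specialize $x_{A_j}$ to $x_j$, specialize $x_{A_j'}$ to a new variable $x_j'$ of the same weight as $x_j$, and send the other variables to $1$. The extremal ideal becomes the square-free ideal $I\subseteq S'=\mathsf k[\mathbf x,\mathbf x']$ generated by
$$w=x_1'\cdots x_n',\qquad w\,\frac{x_j}{x_j'}\quad(1\le j\le n),\qquad w\,\frac{\prod_{v_j=1}x_j}{\prod_{v_j=-1}x_j'}\quad(\mathbf v\in\mathcal B).$$
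All these monomials have degree $W$, because $L$ is orthogonal to the weights.

Consider the map $\pi:\mathbb Z^n\oplus\mathbb Z^n\to\mathbb Z^n$ given by $\pi(\mathbf u,\mathbf u')=\mathbf u+\mathbf u'$. The exponent vectors of the fractions $x_j/x_j'$ span $\ker\pi$. Those of the remaining fractions map to the elements of $\mathcal B$. Hence $L(I)=\pi^{-1}(L)$, and
$$I_{L(I)}=I_LS'+(x_1'-x_1,\dots,x_n'-x_n).$$

The $n$ differences may be taken as new variables over $S$. So the Betti polynomial of $S'/I_{L(I)}$ is $(1+z)^nP^S_{S/I_L}(z)$. Proposition 3.4 and Remark 2.1 finish the proof. ∎

## 5. Toric ideals with few Betti numbers

By Theorem 4.1, it suffices to find a suitable toric ideal that violates the binomial bound. We first find a non-prime ideal with this property and then place it inside a domain.

The tool for the second step is the Rees-like algebra. McCullough and Peeva [MP] determined its resolution when the base is a polynomial ring. We need only an estimate, but we allow a complete intersection as the base.

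**Lemma 5.1 (Betti numbers of Rees-like algebras).** *Let $B=S/(h_1,\dots,h_e)$, where $h_1,\dots,h_e$ is a homogeneous regular sequence. Let $f_1,\dots,f_q\in S$ be forms of positive degree. Put $J=(f_1,\dots,f_q)B$, and assume that $\gamma=\operatorname{pd}_SB/J$ is greater than $e$. Regard*
$$R=B[f_1t,\dots,f_qt,t^2]\subseteq B[t]$$
*as a quotient of $\widetilde S=S[T_1,\dots,T_q,\tau]$ by $T_j\mapsto f_jt$ and $\tau\mapsto t^2$, where $\deg t=1$. Then $\operatorname{pd}_{\widetilde S}R=\gamma+q-1$, and coefficient by coefficient*
$$P^{\widetilde S}_R(z)\le2(1+z)^{e+q}+z^{-1}(1+z)^qP^S_{B/J}(z).$$

*Proof.* The coefficient of $t^m$ in $R$ is $B$ for even $m$ and $J$ for odd $m$. Therefore
$$M=B[t]/R\cong(B/J)[\tau]$$
up to a shift, with every $T_j$ acting as zero. Hence $P^{\widetilde S}_M=(1+z)^qP^S_{B/J}$, which has degree $\gamma+q$.

The ring $S[T_1,\dots,T_q,t]$ is free of rank two over $\widetilde S$, with $\tau$ acting as $t^2$. The ring $B[t]$ is its quotient by the regular sequence
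$$h_1,\dots,h_e,\ T_1-f_1t,\dots,T_q-f_qt .$$
The Koszul complex on this sequence is an $\widetilde S$-free resolution of $B[t]$. It has length $e+q<\gamma+q$ and ranks $2\binom{e+q}{i}$.

Now use the exact sequences
$$\operatorname{Tor}_{i+1}(B[t],\mathsf k)\to\operatorname{Tor}_{i+1}(M,\mathsf k)\to\operatorname{Tor}_i(R,\mathsf k)\to\operatorname{Tor}_i(B[t],\mathsf k).$$
They give $\beta_i(R)\le\beta_i(B[t])+\beta_{i+1}(M)$, which is the stated inequality. They also show that $\beta_i(R)=0$ for $i\ge\gamma+q$, and that $\operatorname{Tor}_{\gamma+q}(M,\mathsf k)\neq0$ embeds in $\operatorname{Tor}_{\gamma+q-1}(R,\mathsf k)$. ∎

Ideals generated by three quadrics with projective dimension four are well known. The next one is useful because it is the sum of a toric ideal and a monomial ideal.

**Lemma 5.2 (Three quadrics).** *The ring $\mathsf k[a,b,c,d]/(ab-cd,\,ac,\,bd)$ has Betti polynomial*
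$$g(z)=1+3z+5z^2+4z^3+z^4=(1+z)^4-z(1+z).$$

*Proof.* The ideal $(ac,bd)$ is the intersection of the primes $(a,b)$, $(c,d)$, $(a,d)$ and $(b,c)$. The binomial $ab-cd$ lies in exactly the last two. So
$$(ac,bd):(ab-cd)=(a,b)\cap(c,d)=(a,b)(c,d).$$
The quotient by this product has Betti numbers $1,4,4,1$ in degrees $0,2,3,4$. The quotient by $(ac,bd)$ has Betti numbers $1,2,1$ in degrees $0,2,4$.

Form the mapping cone of multiplication by $ab-cd$. The first list of degrees is shifted to $2,4,5,6$, so the cone is minimal. Its ranks are $1,3,5,4,1$. ∎

Note that $g(1)=14<2^4$. Tensor powers amplify this deficit until it outweighs the loss in Lemma 5.1. For $s\ge1$, set
$$B_s=\bigotimes_{i=1}^s\mathsf k[a_i,b_i,c_i,d_i]/(a_ib_i-c_id_i),\qquad f_{2i-1}=a_ic_i,\qquad f_{2i}=b_id_i,$$
and let $R_s=B_s[f_1t,\dots,f_{2s}t,t^2]$. Its polynomial ring $\widetilde S$ has $6s+1$ variables. The $a_i,b_i,c_i,d_i$ have weight $1$, the $T_j$ have weight $3$, and $\tau$ has weight $2$.

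**Proposition 5.3 (The toric rings $R_s$).** *We have $R_s=\widetilde S/I_{L_s}$ for a toric ideal $I_{L_s}$, and the following hold.*

1. *The lattice $L_s$ is spanned by the exponent vectors of the $3s$ fractions*
$$\frac{a_ib_i}{c_id_i}\quad(1\le i\le s),\qquad\frac{f_1T_j}{f_jT_1}\quad(2\le j\le2s),\qquad\frac{T_1T_2}{f_1f_2\tau}.$$
*These vectors have entries in $\{-1,0,1\}$.*
2. *$\operatorname{pd}R_s=6s-1$, and coefficient by coefficient*
$$P^{\widetilde S}_{R_s}(z)\le2(1+z)^{3s}+z^{-1}(1+z)^{2s}g(z)^s .$$

*In particular, the total Betti number of $R_s$ is at most $\big(2(7/8)^s+4/8^s\big)\,2^{\operatorname{pd}R_s}$.*

*Proof.* The ring $B_s$ is an affine semigroup ring whose group is $\mathbb Z^{3s}$. So $R_s$ is an affine semigroup ring whose group is $\mathbb Z^{3s+1}$, and $L_s$ is the kernel of the natural surjection $\mathbb Z^{6s+1}\to\mathbb Z^{3s+1}$.

The listed vectors lie in this kernel. Modulo them, $\mathbb Z^{6s+1}$ is generated by the group of $B_s$ and the class of $T_1/f_1$, hence by $3s+1$ elements. A surjection from such a group onto $\mathbb Z^{3s+1}$ is an isomorphism. Thus the listed vectors span $L_s$. Their entries lie in $\{-1,0,1\}$ because the $f_j$ are square-free and pairwise coprime. This proves (1).

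The ring $B_s/(f_1,\dots,f_{2s})$ is a tensor product of $s$ copies of the ring in Lemma 5.2, so its Betti polynomial is $g^s$. Part (2) is Lemma 5.1 with $e=s$, $q=2s$ and $\gamma=4s$. Setting $z=1$ bounds the total Betti number by $2\cdot8^s+56^s$, which is the last assertion. ∎

## 6. The conjecture fails for square-free monomial ideals

Let $I_s$ be the ideal obtained by applying Theorem 4.1 to $L_s$, with the spanning set of Proposition 5.3(1). It has $9s+2$ square-free monomial generators of degree $10s+2$, in a standard graded polynomial ring with $20s+4$ variables.

**Theorem 6.1 (Square-free counterexamples).** *Over every field, $p=p(I_s)$ equals $12s$, and the following hold.*

1. *We have*
$$\sum_i\bar\beta_i(I_s)\le\big(2(7/8)^s+4/8^s\big)\,2^p .$$
*In particular, $I_s$ violates (1.1) for every $s\ge6$.*
2. *For $0<i<p$ and $\alpha=i/p$,*
$$\frac{\bar\beta_i(I_s)}{\binom pi}\le(p+1)\Big(2(1-\alpha)^{3s-1}+\alpha^{-1}\big(1-\alpha(1-\alpha)^2\big)^s\Big).$$

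*Consequently, for each $0<\varepsilon<1/2$ there is $\theta<1$ such that, for all large $s$,*
$$\bar\beta_i(I_s)\le\theta^{\,p}\binom pi\qquad\text{whenever}\quad\varepsilon p\le i\le(1-\varepsilon)p .$$

*Proof.* By Theorem 4.1,
$$\bar P_{I_s}(z)=(1+z)^{6s+1}P^{\widetilde S}_{R_s}(z).$$
By Proposition 5.3, this polynomial has degree $(6s+1)+(6s-1)=12s$. The same proposition and the identity $g(z)=(1+z)^4-z(1+z)$ give, for every real $\zeta>0$,
$$\frac{\bar P_{I_s}(\zeta)}{(1+\zeta)^p}\le2(1+\zeta)^{1-3s}+\frac{1+\zeta}{\zeta}\Big(1-\frac{\zeta}{(1+\zeta)^3}\Big)^s.\tag{6.1}$$

(1) Put $\zeta=1$. The resulting factor decreases with $s$, and for $s=6$ it equals $235302/262144<1$. On the other hand, (1.1) would give $\sum_i\bar\beta_i\ge2^p$.

(2) Put $\zeta=\alpha/(1-\alpha)=i/(p-i)$. Then $\binom pi\zeta^i$ is the largest of the $p+1$ terms in the expansion of $(1+\zeta)^p$. Also $\bar\beta_i(I_s)\zeta^i\le\bar P_{I_s}(\zeta)$. Hence
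$$\frac{\bar\beta_i(I_s)}{\binom pi}\le(p+1)\frac{\bar P_{I_s}(\zeta)}{(1+\zeta)^p}.$$
Substituting this value of $\zeta$ in (6.1) proves (2).

For $\varepsilon\le\alpha\le1-\varepsilon$, both $1-\alpha$ and $1-\alpha(1-\alpha)^2$ are at most $1-\varepsilon^3$. The last assertion follows. ∎

For example, $I_6$ has $56$ generators of degree $62$ in $124$ variables. It satisfies $p(I_6)=72$ and $\sum_i\bar\beta_i(I_6)<2^{72}$. By Theorem 3.5, no sufficiently high power of $I_6$ is Scarf.

## 7. Bounds on limiting Betti numbers of ideals generated in one degree

We now drop the monomial assumption and show that Corollary 3.3(2) is sharp up to a constant factor. The input to Lemma 5.1 will be an ideal of Bruns [Br]. We include a short construction because we need a graded version over an arbitrary field.

**Lemma 7.1 (After Bruns).** *For every $\gamma\ge3$ there is a polynomial ring $S_0$ and a homogeneous ideal $Q=(f_1,f_2,f_3)\subseteq S_0$ such that $S_0/Q$ has Betti numbers*
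$$1,\ 3,\ 5,\ \dots,\ 2\gamma-3,\ \gamma,\ 1$$
*in homological degrees $0,\dots,\gamma$.*

*Proof.* Put $r_{\gamma+1}=0$, $r_\gamma=1$, and $r_j=j$ for $0\le j<\gamma$. Let $F_j$ be free of rank $r_j+r_{j+1}$. We construct homogeneous maps $\varphi_j:F_j\to F_{j-1}$ by descending induction, adjoining variables as needed. They will satisfy
$$\varphi_j\varphi_{j+1}=0,\qquad\operatorname{rank}\varphi_j=r_j,\qquad\operatorname{ht}I_{r_j}(\varphi_j)\ge j.$$
These conditions survive the adjunction of variables. Start with a column of $\gamma$ distinct variables for $\varphi_\gamma$.

Suppose $\varphi_{j+1}$ has been constructed over a polynomial ring $S_1$, where $1\le j<\gamma$. Its cokernel $N$ has rank $j$. Choose homogeneous generators $\xi_1,\dots,\xi_m$ of $\operatorname{Hom}(N,S_1)$. Adjoin variables $y_{kl}$, for $1\le k\le2j-1$ and $1\le l\le m$, with positive weights that make each sum $\sum_ly_{kl}\xi_l$ homogeneous. These $2j-1$ sums define $\varphi_j$. Since $\varphi_j$ factors through $N$, we have $\varphi_j\varphi_{j+1}=0$ and $\operatorname{rank}\varphi_j\le j$.

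Let $\mathfrak p$ be a prime containing $I_j(\varphi_j)$, and let $\mathfrak q=\mathfrak p\cap S_1$. If $\mathfrak q$ contains $I_{r_{j+1}}(\varphi_{j+1})$, then $\operatorname{ht}\mathfrak p\ge j+1$. Otherwise $N_{\mathfrak q}$ is free of rank $j$, and the $\xi_l$ generate its dual. After an invertible linear change of the $y_{kl}$ over $(S_1)_{\mathfrak q}$, the map induced by $\varphi_j$ on $N_{\mathfrak q}$ is a generic $(2j-1)\times j$ matrix. Its maximal minors generate an ideal of height $j$, so $\operatorname{ht}\mathfrak p\ge j$. Thus $\operatorname{ht}I_j(\varphi_j)\ge j$, which also forces $\operatorname{rank}\varphi_j=j$. This completes the induction.

By Theorem 2.2 the complex is a resolution. It is minimal because all its entries lie in the homogeneous maximal ideal. Take $Q=\operatorname{im}\varphi_1$. ∎

**Theorem 7.2 (Linear limiting Betti numbers).** *Over every field and for every $p\ge5$, there is an ideal $I$ of a standard graded polynomial ring, generated by four forms of one degree, such that*
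$$p(I)=p\qquad\text{and}\qquad\bar\beta_i(I)\le16i+7\quad\text{for all } i\ge0.$$
*If $p\ge32$, then $I$ violates (1.1) for every $i$ with $1\le i\le p-2$.*

*Proof.* Take $Q=(f_1,f_2,f_3)\subseteq S_0=\mathsf k[X]$ from Lemma 7.1, with $\gamma=p-2$. Adjoin variables $T_j$ of weight $\deg f_j+1$ and a variable $\tau$ of weight $2$. Let
$$I=\big(\tau f_1^2f_2f_3,\ \ T_1^2f_2f_3,\ \ T_1T_2f_1f_3,\ \ T_1T_3f_1f_2\big).$$
The four generators have the same degree. Dividing by the first one gives
$$K_I=\mathsf k(\lambda_1,\lambda_2,\lambda_3),\qquad\text{where}\quad\lambda_j=\frac{T_1T_j}{f_1f_j\tau}.$$

Put $t=T_1/f_1$. Then
$$T_j=\frac{\lambda_j}{\lambda_1}\,f_jt\qquad\text{and}\qquad\tau=\frac{1}{\lambda_1}\,t^2.$$
So $X,t,\lambda_1,\lambda_2,\lambda_3$ generate the field $\mathsf k(X,T_1,T_2,T_3,\tau)$. Comparing transcendence degrees shows that they are algebraically independent. Therefore
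$$A_I=K_I[X][f_1t,f_2t,f_3t,t^2]$$
is the Rees-like algebra of $Q$ over the field $K_I$. Its presentation differs from the one in Lemma 5.1 only by a rescaling of the variables.

Apply Proposition 3.2, and Lemma 5.1 with $e=0$ and $q=3$. We obtain $p(I)=\gamma+2=p$ and
$$\bar\beta_i(I)\le2\binom3i+\sum_{j=0}^3\binom3j\beta_{i+1-j}(S_0/Q).$$
By Lemma 7.1, $\beta_m(S_0/Q)\le2m+1$ for all $m\ge0$. For $i\ge2$ the right side is therefore at most $16i+6$, and for $i=1$ it is at most $23$. Also $\bar\beta_0(I)=1$. Remark 2.1 makes the grading standard.

Finally, let $p\ge32$. Then $\bar\beta_1(I)\le23<p$. For $2\le i\le p-2$ we have
$$\binom pi\ge\binom p2>16(p-2)+7\ge\bar\beta_i(I).\qquad∎$$

Monomial ideals cannot behave quite this way. Peeva and Sturmfels [PS] proved that $\operatorname{pd}S/I_L\le2^c-1$ for a lattice $L$ of rank $c$. With Proposition 3.4 and Corollary 3.3(1), this gives
$$\bar\beta_1(I)\ge\log_2\big(p(I)+1\big)$$
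for every monomial ideal generated in one degree. So although Theorem 6.1 disproves (1.1) for these ideals, their optimal lower bound differs from the general one, and we have not determined it.

**Question 7.3.** Let $I$ range over the monomial ideals generated in one degree. Is $\bar\beta_1(I)\ge p(I)$ always true? Is there a constant $c>1$ such that $\sum_i\bar\beta_i(I)\ge c^{\,p(I)}$?

Theorem 6.1 shows that such a constant would have to be smaller than $2$.
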